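# A short proof of the intermediate disorder limit for non-intersecting directed polymers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corwin and Nica proved that the partition function of $d$ non-intersecting random walk bridges in a critically weak random environment converges to the multi-layer continuum partition function of O'Connell and Warren. We give a short and elementary proof of their theorem. It rests on one observation: for walks conditioned never to meet, the steps at which all $d$ walkers move in the same direction form a simple random walk, regardless of the configuration. This bounds all correlation functions up to the endpoints of the bridges, and dominated convergence does the rest.

## 1 Introduction

A directed polymer is a random walk reweighted by the random environment through which it passes. In one space dimension such models are expected to lie in the Kardar–Parisi–Zhang universality class for general weights. A form of this universality can be proved in the intermediate disorder regime, where a polymer of length $N$ is taken at inverse temperature of order $N^{-1/4}$. In that regime Alberts, Khanin and Quastel [1] showed that the partition function converges to the solution of the stochastic heat equation. Corwin and Nica [3] extended this to $d$ non-intersecting paths with tightly packed endpoints. The limit is then the $d$-th layer of the hierarchy constructed by O'Connell and Warren [10].

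In this paper we reprove the theorem of Corwin and Nica. As in [1, 2, 3], the partition function is expanded in a chaos series whose coefficients are the correlation functions of the paths. The task is to show that these converge in $L^2$, with control of the tail of the series. The difficulty lies near the two endpoints, where the paths are squeezed together.

In [3], convergence away from the endpoints comes from determinantal kernels and asymptotics of Hahn polynomials. The endpoints and the tail are handled through exponential moments of the overlap of two independent ensembles, a discrete form of an argument in [10]. This takes a discrete Tanaka formula and estimates on drifts and inverse gaps. The latter rely on the KMT coupling, on estimates of Denisov and Wachtel, and on a monotone coupling of Dyson Brownian motions. Nica [9] extended the same method to semi-discrete polymers. We know of no other proof.

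Our argument uses none of these tools. Walks conditioned never to meet are a Doob transform by the Vandermonde determinant, which is translation invariant. From every configuration, therefore, the walkers all step up with probability $2^{-d}$ and all step down with probability $2^{-d}$. These *rigid steps* alone spread the ensemble enough that any given site is occupied at time $n$ with probability $O(n^{-1/2})$. Cutting the bridge at its longest unobserved time interval then gives a pointwise bound on every correlation function, of the same form as for a single path.

To our knowledge this use of rigid steps is new, but it has clear relatives. It is an instance of the extraction of a Bernoulli part, which goes back to Kolmogorov and McDonald (see [8, 11]). It also mirrors the classical fact that the centre of mass of Dyson Brownian motion is independent of the gaps. In the continuum, Lun and Warren [7] used an $L^2$ bound on the one-point density of Dyson Brownian motion, uniform in the starting point, to study the same partition functions. Two further devices are adapted from [3]: comparing the bridge with the conditioned walk, and bounding a squared $L^2$ norm by a supremum times a total mass.

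### 1.1 Conventions

We fix $d\ge1$, $t^\star>0$ and $z^\star\in\mathbb R$. The letter $C$ denotes a positive constant depending only on these, which may change from line to line. We write $\vec 1=(1,\dots,1)\in\mathbb R^d$ and
$$\rho(t,z)=(2\pi t)^{-1/2}e^{-z^2/2t},\qquad h(\vec x)=\prod_{1\le j<l\le d}(x_l-x_j),$$
$$\Delta_k=\{\vec t: 0<t_1<\dots<t_k<t^\star\},\qquad \mathcal S_k=\Delta_k\times\mathbb R^k .$$
The notation $u\in\vec x$ means that $u$ is one of the coordinates of $\vec x$.

A *site* is a pair $s=(n,u)\in\mathbb Z^2$ with $n\ge0$ and $n+u$ even. At scale $N$, its *cell* is
$$\mathcal C_s=\Big[\frac nN,\frac{n+1}N\Big)\times\Big[\frac u{\sqrt N},\frac{u+2}{\sqrt N}\Big).$$
The cells tile $[0,\infty)\times\mathbb R$, and each has area $v_N=2N^{-3/2}$. We let $(n^\star,x^\star)$ be the site whose cell contains $(t^\star,z^\star)$; it is written $(Nt^\star,\sqrt Nz^\star)_2$ in [3]. We always take $N$ large enough that $|x^\star|<n^\star$.

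The symbols $\mathbb P,\mathbb E$ refer to the paths, and $\mathcal E$ is expectation over the environment.

### 1.2 Main results

**Definition 1.1** (Continuum partition function [10]). Let $\xi$ be space-time white noise, and for $f\in L^2(\mathcal S_k)$ let
$$I_k(f)=\int_{\mathcal S_k}f(\vec t,\vec z)\,\xi(dt_1,dz_1)\cdots\xi(dt_k,dz_k).$$
Let $\psi_k$ be the $k$-point correlation function of $d$ non-intersecting Brownian bridges from $(0,0)$ to $(t^\star,z^\star)$; see Definition 2.1. Set
$$\mathcal Z_d^\beta(t^\star,z^\star)=\rho(t^\star,z^\star)^d\Big(1+\sum_{k\ge1}\beta^kI_k(\psi_k)\Big).$$

**Definition 1.2** (Discrete partition function). Let $\vec\delta(x)=(x,x+2,\dots,x+2d-2)$. Let $\vec X^\star$ be uniformly distributed over the $d$-tuples of non-intersecting simple random walk trajectories from $\vec\delta(0)$ at time $0$ to $\vec\delta(x^\star)$ at time $n^\star$. For an environment $\omega$ indexed by the sites, set
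$$Z_d^\beta(n^\star,x^\star)=\mathbb E\exp\Big(\beta\sum_{n=1}^{n^\star-1}\sum_{j=1}^d\omega\big(n,X_j^\star(n)\big)\Big).$$

The main result is Theorem 1.5 of [3].

**Theorem 1.3.** *Let the $\omega(n,u)$ be iid with mean zero and variance one. Suppose that $\Lambda(\lambda)=\log\mathcal E e^{\lambda\omega(0,0)}$ is finite for some $\lambda>0$. Let $\beta>0$ and $\beta_N=\beta N^{-1/4}$. Then, as $N\to\infty$,*
$$Z_d^{\beta_N}(n^\star,x^\star)\,e^{-dNt^\star\Lambda(\beta_N)}\ \Rightarrow\ \frac{\mathcal Z_d^{\sqrt2\beta}(t^\star,z^\star)}{\rho(t^\star,z^\star)^d}.$$

It follows from a statement about the paths alone. Let $\psi_k^{(N)}$ be the rescaled $k$-point correlation function of $\vec X^\star$; see Definition 2.4.

**Theorem 1.4.** *For every $\gamma>0$,*
$$\sum_{k\ge1}\gamma^k\|\psi_k\|^2_{L^2(\mathcal S_k)}<\infty\qquad\text{and}\qquad\lim_{N\to\infty}\sum_{k\ge1}\gamma^k\big\|\psi_k^{(N)}-\psi_k\big\|^2_{L^2(\mathcal S_k)}=0 .$$

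**Remark 1.5.** The first assertion says that the series in Definition 1.1 converges in $L^2(\xi)$. This is a theorem of [10], which we recover rather than assume. The second assertion gives both the main technical result of [3] (Theorem 1.13 there) and the necessary control of the tail.

### 1.3 Outline

Section 2 gives the definitions and deduces Theorem 1.3 from Theorem 1.4. It then proves Theorem 1.4 from two estimates: $L^1$ convergence at fixed times (Proposition 2.8) and a pointwise bound (Proposition 2.9). Section 3 proves the first by Fourier inversion. Section 4 proves the second using rigid steps.

## 2 Definitions and Proof of Main Results

### 2.1 Non-intersecting Brownian bridges

Let $\mathbb W=\{\vec a\in\mathbb R^d:a_1\le\dots\le a_d\}$. The transition density of Dyson Brownian motion with respect to $h(\vec b)^2d\vec b$ is
$$G_t(\vec a,\vec b)=\frac{\det[\rho(t,a_j-b_l)]_{j,l=1}^d}{h(\vec a)h(\vec b)} .$$
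For each $t>0$ it extends to a continuous, strictly positive function on $\mathbb W\times\mathbb W$ [10, Lemma 2.1].

**Definition 2.1** ([10, Section 2]). The non-intersecting Brownian bridges $\vec D^\star$ are the Markovian bridge of this process from $\vec 0$ to $z^\star\vec1$ in time $t^\star$. That is, for $\vec t\in\Delta_k$, the vector $(\vec D^\star(t_1),\dots,\vec D^\star(t_k))$ has the following Lebesgue density on $\mathbb W^k$:
$$f(\vec a^{\,1},\dots,\vec a^{\,k})=\frac{\prod_{i=1}^{k+1}G_{t_i-t_{i-1}}(\vec a^{\,i-1},\vec a^{\,i})}{G_{t^\star}(\vec0,z^\star\vec1)}\prod_{i=1}^kh(\vec a^{\,i})^2. \tag{2.1}$$
Here $t_0=0$, $t_{k+1}=t^\star$, $\vec a^{\,0}=\vec0$ and $\vec a^{\,k+1}=z^\star\vec1$. The correlation function $\psi_k(\vec t,\cdot)$ is the sum, over $(j_1,\dots,j_k)\in\{1,\dots,d\}^k$, of the densities of $(D^\star_{j_1}(t_1),\dots,D^\star_{j_k}(t_k))$.

### 2.2 Non-intersecting random walks and their bridges

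Let $\mathbb W_2$ be the set of $\vec x\in\mathbb Z^d$ with $x_1<\dots<x_d$ and all coordinates of the same parity. A *path* is a sequence in $\mathbb W_2$ with increments in $\{\pm1\}^d$. Let $q_n(\vec x,\vec y)$ be $2^{-dn}$ times the number of $n$-step paths from $\vec x$ to $\vec y$, and put
$$g_n(\vec x,\vec y)=\frac{q_n(\vec x,\vec y)}{h(\vec x)h(\vec y)},\qquad g^\star=g_{n^\star}\big(\vec\delta(0),\vec\delta(x^\star)\big).$$
Let $p_n(u)$ be the probability that a simple random walk from $0$ is at $u$ at time $n$. The Karlin–McGregor formula [5] states that $q_n(\vec x,\vec y)=\det[p_n(x_j-y_l)]_{j,l=1}^d$.

**Definition 2.2** (Conditioned walk [6]). Let $\vec X$ be the Markov chain on $\mathbb W_2$ with transition probabilities
$$P(\vec x,\vec x+\vec\epsilon)=2^{-d}\,\frac{h(\vec x+\vec\epsilon)}{h(\vec x)},\qquad\vec\epsilon\in\{\pm1\}^d. \tag{2.2}$$

These numbers sum to one. Indeed, $2^{-d}\sum_{\vec\epsilon}h(\vec x+\vec\epsilon)$ is an antisymmetric polynomial with the same top-degree part as $h$, so it equals $h$. A step leaving $\mathbb W_2$ makes two coordinates equal, so it has probability zero. The chain follows a given $n$-step path from $\vec x$ to $\vec y$ with probability $2^{-dn}h(\vec y)/h(\vec x)$.

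**Definition 2.3** (Bridge). The bridge $\vec X^\star$ of Definition 1.2 is the uniform $n^\star$-step path from $\vec x^{\,0}=\vec\delta(0)$ to $\vec x^{\,k+1}=\vec\delta(x^\star)$. For $0=n_0<n_1<\dots<n_{k+1}=n^\star$, counting paths gives
$$\mathbb P\big(\vec X^\star(n_i)=\vec x^{\,i},\ 1\le i\le k\big)=\frac{\prod_{i=1}^{k+1}g_{n_i-n_{i-1}}(\vec x^{\,i-1},\vec x^{\,i})}{g^\star}\prod_{i=1}^kh(\vec x^{\,i})^2. \tag{2.3}$$

**Definition 2.4** (Rescaled correlation functions). For $(\vec t,\vec z)\in\mathcal S_k$, let $(n_i,u_i)$ be the site whose cell contains $(t_i,z_i)$. If these sites are distinct and $0<n_i<n^\star$ for all $i$, set
$$\psi_k^{(N)}(\vec t,\vec z)=\Big(\frac{\sqrt N}2\Big)^k\,\mathbb P\big(u_i\in\vec X^\star(n_i),\ 1\le i\le k\big).$$
Otherwise set $\psi^{(N)}_k(\vec t,\vec z)=0$.

Several of the $n_i$ may coincide. We exclude the times $0$ and $n^\star$ only because they carry no weight in Definition 1.2; the proof of Theorem 1.4 is unchanged if they are allowed. Since there are $d$ particles at each time, for every $\vec t\in\Delta_k$ we have
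$$\int_{\mathbb R^k}\psi_k^{(N)}(\vec t,\vec z)\,d\vec z\le d^k=\int_{\mathbb R^k}\psi_k(\vec t,\vec z)\,d\vec z. \tag{2.4}$$

### 2.3 Polynomial chaos – proof of Theorem 1.3

The passage from convergence of kernels to convergence of chaos series is standard [1, 2]. We include the argument for completeness.

Let $\mathcal H=\mathbb R\oplus\bigoplus_{k\ge1}L^2(\mathcal S_k)$. For $F=(f_k)_{k\ge0}\in\mathcal H$ put $I(F)=f_0+\sum_{k\ge1}I_k(f_k)$. By the Itô isometry, $\mathcal E[I(F)^2]=\|F\|^2$.

For each $N$, let $\eta_s=\eta_s^{(N)}$ be iid variables indexed by the sites, and assume:

**(A)** The $\eta_s^{(N)}$ have mean zero and variance one, and their squares are uniformly integrable as $N$ varies.

For a set $A$ of $k\ge1$ sites, let $\eta_A=\prod_{s\in A}\eta_s$. Let $Q_A$ be the set of $(\vec t,\vec z)\in\mathcal S_k$ for which the points $(t_i,z_i)$ lie one in each cell of $A$. The sets $Q_A$ are disjoint. Sorting by time the points of $\prod_{s\in A}\mathcal C_s$ shows that $|Q_A|\le v_N^k$, with equality when all these cells lie in $[0,t^\star]\times\mathbb R$. Define
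$$J_N(F)=f_0+\sum_{k\ge1}\sum_{|A|=k}v_N^{-k/2}\Big(\int_{Q_A}f_k\Big)\eta_A .$$
The variables $1$ and $\eta_A$ are orthonormal. By the Cauchy–Schwarz inequality on each $Q_A$, the series converges in $L^2$ and $\mathcal E[J_N(F)^2]\le\|F\|^2$.

**Lemma 2.5.** *Assume (A). If $F_N\to F$ in $\mathcal H$, then $J_N(F_N)\Rightarrow I(F)$.*

*Proof.* For a finite linear combination $\varphi$ of indicators of bounded rectangles in $(0,t^\star)\times\mathbb R$, put
$$\xi_N(\varphi)=\sum_sc_s\eta_s,\qquad c_s=v_N^{-1/2}\int_{\mathcal C_s}\varphi .$$
Then $\max_s|c_s|\to0$ and $\sum_sc_s^2\to\|\varphi\|_2^2$. By (A) and Lindeberg's theorem, $\xi_N(\varphi)\Rightarrow\xi(\varphi)$. By linearity the convergence holds jointly for finitely many $\varphi$.

Now let $f$ be the indicator of a compact box $R_1\times\dots\times R_k\subset\mathcal S_k$, where $R_i$ is a rectangle in the variables $(t_i,z_i)$. The $R_i$ have disjoint time ranges, so for large $N$ no cell meets two of them. Hence
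$$J_N(f)=\prod_{i=1}^k\xi_N(\mathbf 1_{R_i}),\qquad I(f)=\prod_{i=1}^k\xi(\mathbf 1_{R_i}).$$
It follows that $J_N(F')\Rightarrow I(F')$ for every finite linear combination $F'$ of constants and box indicators. Such $F'$ are dense in $\mathcal H$. Since $I$ and $J_N$ are contractions, every bounded $1$-Lipschitz function $\Phi$ satisfies
$$\limsup_{N\to\infty}\big|\mathcal E\Phi(J_N(F_N))-\mathcal E\Phi(I(F))\big|\le2\|F-F'\|.$$
The right side can be made arbitrarily small. ∎

**Proposition 2.6.** *Assume (A), and let $N^{1/4}\sigma_N\to\beta$. Then*
$$\mathbb E\prod_{n=1}^{n^\star-1}\prod_{j=1}^d\Big(1+\sigma_N\,\eta_{(n,X^\star_j(n))}\Big)\ \Rightarrow\ \frac{\mathcal Z_d^{\sqrt2\beta}(t^\star,z^\star)}{\rho(t^\star,z^\star)^d}. \tag{2.5}$$

*Proof.* The sites in the product are distinct. Expanding it, the left side becomes
$$1+\sum_A\sigma_N^{|A|}\,\mathbb P\big(\vec X^\star\text{ visits every site of }A\big)\,\eta_A,$$
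where $A$ runs over nonempty finite sets of sites with times strictly between $0$ and $n^\star$. Put $\kappa_N=\sqrt2N^{1/4}\sigma_N$, so that $\sigma_N=\kappa_Nv_N^{1/2}\sqrt N/2$. By Definition 2.4, the sum is exactly $J_N(F_N)$ for $F_N=(\kappa_N^k\psi_k^{(N)})_{k\ge0}$, with the convention $\psi_0^{(N)}=\psi_0=1$.

The right side of (2.5) is $I(F)$ for $F=(\kappa^k\psi_k)_{k\ge0}$, where $\kappa=\sqrt2\beta=\lim\kappa_N$. By Theorem 1.4 and dominated convergence,
$$\|F_N-F\|^2\le2\sum_{k\ge1}\kappa_N^{2k}\big\|\psi_k^{(N)}-\psi_k\big\|^2+2\sum_{k\ge1}(\kappa_N^k-\kappa^k)^2\|\psi_k\|^2\to0 .$$
Now apply Lemma 2.5. ∎

*Proof of Theorem 1.3.* Write $\omega$ for the weight at one site, and fix $\lambda>0$ with $\Lambda(\lambda)<\infty$. For $0<b\le\lambda/4$, the variable $V_b=(e^{b\omega}-1)/b$ satisfies $|V_b|\le|\omega|(1+e^{\lambda\omega/4})$, and this bound is square integrable. So as $b\downarrow0$ we have $V_b\to\omega$ in $L^2$ and $\Lambda(b)\to0$. Therefore
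$$b^{-1}\big(e^{b\omega-\Lambda(b)}-1\big)=e^{-\Lambda(b)}\big(V_b-\mathcal EV_b\big)\to\omega\quad\text{in }L^2 .$$

Write $e^{\beta_N\omega(s)-\Lambda(\beta_N)}=1+\sigma_N\eta_s^{(N)}$, with $\sigma_N>0$ and $\eta_s^{(N)}$ of mean zero and variance one. The last display shows that $\sigma_N/\beta_N\to1$ and that $\eta^{(N)}_s\to\omega(s)$ in $L^2$. Thus (A) holds and Proposition 2.6 applies.

The left side of (2.5) is now $Z_d^{\beta_N}(n^\star,x^\star)e^{-d(n^\star-1)\Lambda(\beta_N)}$. We may replace $n^\star-1$ by $Nt^\star$, because they differ by at most $2$ and $\Lambda(\beta_N)\to0$. ∎

**Remark 2.7** (Geometric RSK). Proposition 2.6 also covers the geometric RSK correspondence, by the reduction in [3]. Put iid positive weights distributed as $\mu_N(1+\sigma_N\eta_s^{(N)})$ on $\{1,\dots,N+d\}^2$, with $\mu_N>0$ and the other quantities as in the proposition. Let $\tau_N$ be the sum, over disjoint up-right paths from $(1,r)$ to $(N+d,N+r)$, $1\le r\le d$, of the product of the weights visited.

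Every such tuple covers the $d(d+1)$ points with $i+j\le d+1$ or $i+j\ge 2N+d+1$. The product of their weights, divided by its mean, tends to $1$ in probability. The map $(i,j)\mapsto(i+j-d-1,\,i-j+d-1)$ identifies the tuples with bridges having $(n^\star,x^\star)=(2N,0)$. Hence
$$\tau_N/\mathcal E\tau_N\ \Rightarrow\ \mathcal Z_d^{\sqrt2\beta}(2,0)/\rho(2,0)^d .$$
This corresponds to [3, Theorem 1.8]. Our formulation normalizes by the mean, imposes uniform integrability on the standardized weights, and writes $\beta^2$ for the limit of $\sqrt N$ times the relative variance.

### 2.4 $L^2$ convergence – proof of Theorem 1.4

We need two estimates, which are proved in Sections 3 and 4 respectively.

**Proposition 2.8.** *For every $k\ge1$ and $\vec t\in\Delta_k$, we have $\psi_k^{(N)}(\vec t,\cdot)\to\psi_k(\vec t,\cdot)$ in $L^1(\mathbb R^k)$.*

**Proposition 2.9.** *There are $C$ and $N_0$, depending only on $d,t^\star,z^\star$, such that for all $N\ge N_0$, $k\ge1$ and $(\vec t,\vec z)\in\mathcal S_k$,*
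$$\psi_k^{(N)}(\vec t,\vec z)\le C^kw_k(\vec t),\qquad w_k(\vec t)=\prod_{i=1}^{k+1}(t_i-t_{i-1})^{-1/2},$$
*where $t_0=0$ and $t_{k+1}=t^\star$.*

*Proof of Theorem 1.4.* Dirichlet's integral gives
$$\int_{\Delta_k}w_k=\frac{\pi^{(k+1)/2}\,(t^\star)^{(k-1)/2}}{\Gamma\big((k+1)/2\big)},$$
and so
$$\sum_{k\ge1}M^k\int_{\Delta_k}w_k<\infty\quad\text{for every }M>0. \tag{2.6}$$

Fix $\vec t\in\Delta_k$. By Proposition 2.8, the bound of Proposition 2.9 also holds almost everywhere for $\psi_k(\vec t,\cdot)$. With (2.4) this gives $\int\psi_k(\vec t,\vec z)^2d\vec z\le(Cd)^kw_k(\vec t)$, and the first assertion follows from (2.6).

In the same way, for $N\ge N_0$,
$$\int_{\mathbb R^k}\big|\psi_k^{(N)}-\psi_k\big|^2d\vec z\ \le\ C^kw_k(\vec t)\int_{\mathbb R^k}\big|\psi_k^{(N)}-\psi_k\big|\,d\vec z\ \le\ 2(Cd)^kw_k(\vec t).$$
The middle expression tends to zero by Proposition 2.8. Multiply by $\gamma^k$, integrate over $\Delta_k$ and sum over $k$. By (2.6), dominated convergence gives the second assertion. ∎

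## 3 Transition Kernels

### 3.1 A Fourier representation

We need a local limit theorem for $g_n$ that allows the endpoints to merge, together with a uniform upper bound. Asymptotics of Karlin–McGregor determinants are well studied; see for example [4]. For the simple random walk, the textbook Fourier proof of the local limit theorem gives both statements at once.

**Lemma 3.1.**

*(i) For all $n\ge1$ and $\vec x,\vec y\in\mathbb W_2$, we have $g_n(\vec x,\vec y)\le Cn^{-d^2/2}$.*

*(ii) Let $n$ and $\vec x,\vec y\in\mathbb W_2$ depend on $N$, with $n+x_1-y_1$ even. Suppose that $n/N\to t>0$, $\vec x/\sqrt N\to\vec a$ and $\vec y/\sqrt N\to\vec b$. Then $N^{d^2/2}g_n(\vec x,\vec y)\to2^dG_t(\vec a,\vec b)$.*

*Proof.* For $\vec\theta\in\mathbb R^d$ and $\vec a\in\mathbb R^d$ with distinct coordinates, let
$$\phi(\vec a,\vec\theta)=\frac{\det[e^{\mathrm ia_j\theta_l}]_{j,l=1}^d}{h(\vec a)} .$$
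By row operations, $\phi$ is the determinant whose $(j,l)$ entry is the divided difference of $a\mapsto e^{\mathrm ia\theta_l}$ at $a_1,\dots,a_j$. By the Hermite–Genocchi formula, this entry equals
$$\frac{(\mathrm i\theta_l)^{j-1}}{(j-1)!}\int e^{\mathrm i\theta_l(\lambda_1a_1+\dots+\lambda_ja_j)}\,d\lambda,$$
where $d\lambda$ is the uniform probability measure on $\{\lambda_r\ge0,\ \lambda_1+\dots+\lambda_j=1\}$. Thus $\phi$ extends continuously to $\mathbb R^d\times\mathbb R^d$, and
$$|\phi(\vec a,\vec\theta)|\le d!\,|\vec\theta|^{d(d-1)/2}. \tag{3.1}$$

If $n+x_1-y_1$ is odd then $g_n(\vec x,\vec y)=0$, so assume that it is even. For $n+u$ even and $z\in\mathbb R$, Fourier inversion gives
$$p_n(u)=\frac1\pi\int_{-\pi/2}^{\pi/2}e^{\mathrm iu\theta}\cos^n\theta\,d\theta,\qquad2\rho(t,z)=\frac1\pi\int_{\mathbb R}e^{\mathrm iz\theta}e^{-t\theta^2/2}\,d\theta .$$
Insert these into the determinants for $g_n$ and $G_t$, and apply the Cauchy–Binet (Andréief) identity
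$$\det\Big[\int\varphi_j\chi_l\,d\mu\Big]=\frac1{d!}\int\det[\varphi_j(\theta_l)]\det[\chi_j(\theta_l)]\,\mu(d\theta_1)\cdots\mu(d\theta_d).$$
In the formula for $g_n$, replace $\vec\theta$ by $\vec\theta/\sqrt N$ and use that $h$ is homogeneous of degree $d(d-1)/2$. For any $N>0$ we obtain
$$N^{d^2/2}g_n(\vec x,\vec y)=\frac1{d!\,\pi^d}\int_{\max_l|\theta_l|\le\frac\pi2\sqrt N}\phi\Big(\frac{\vec x}{\sqrt N},\vec\theta\Big)\overline{\phi\Big(\frac{\vec y}{\sqrt N},\vec\theta\Big)}\prod_{l=1}^d\cos^n\Big(\frac{\theta_l}{\sqrt N}\Big)d\vec\theta, \tag{3.2}$$
$$2^dG_t(\vec a,\vec b)=\frac1{d!\,\pi^d}\int_{\mathbb R^d}\phi(\vec a,\vec\theta)\,\overline{\phi(\vec b,\vec\theta)}\,e^{-t|\vec\theta|^2/2}\,d\vec\theta. \tag{3.3}$$
By (3.1) and continuity, (3.3) remains valid on the boundary of $\mathbb W$.

Since $0\le\cos\theta\le e^{-\theta^2/2}$ for $|\theta|\le\pi/2$, the integrand in (3.2) is bounded in modulus by
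$$C|\vec\theta|^{d(d-1)}e^{-n|\vec\theta|^2/(2N)}.$$
Taking $N=n$ proves (i). In the setting of (ii), the integrand in (3.2) converges pointwise to that in (3.3), and dominated convergence applies. ∎

Since $G_{t^\star}(\vec0,z^\star\vec1)>0$, part (ii) gives an $N_0$, depending only on $d,t^\star,z^\star$, such that
$$g^\star\ge C^{-1}(n^\star)^{-d^2/2}\qquad\text{for all }N\ge N_0. \tag{3.4}$$

### 3.2 Convergence at fixed times – proof of Proposition 2.8

*Proof.* Let $n_i=\lfloor Nt_i\rfloor$, and take $N$ so large that $0<n_1<\dots<n_k<n^\star$. Let the $U_{ij}$ be uniform on $[0,2)$, independent of each other and of the bridge. Let $f_N$ be the joint density of the $dk$ variables
$$Y_{ij}=\big(X^\star_j(n_i)+U_{ij}\big)/\sqrt N .$$
Then $f_N(\vec a^{\,1},\dots,\vec a^{\,k})$ equals $(\sqrt N/2)^{dk}$ times the probability in (2.3), where $(n_i,x^i_j)$ is the site whose cell contains $(t_i,a^i_j)$.

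Suppose that every $\vec a^{\,i}$, $1\le i\le k$, is interior to $\mathbb W$. Then $\vec x^{\,i}\in\mathbb W_2$ for large $N$, and Lemma 3.1(ii) applies to each kernel in (2.3). The kernels contribute the scale factor $(2^dN^{-d^2/2})^k$, and the Vandermonde determinants contribute $N^{kd(d-1)/2}$. Together these cancel $(\sqrt N/2)^{dk}$. So $f_N$ converges at such points to the density $f$ in (2.1), which we extend by zero outside $\mathbb W^k$.

Both are probability densities, so Scheffé's argument gives $\|f_N-f\|_1=2\int(f-f_N)^+\to0$. All marginals therefore converge in $L^1$. Finally, the walkers occupy distinct sites, so $\psi_k^{(N)}(\vec t,\cdot)$ is the sum over $(j_1,\dots,j_k)$ of the densities of $(Y_{1j_1},\dots,Y_{kj_k})$. The function $\psi_k(\vec t,\cdot)$ is the same sum of marginals of $f$. ∎

## 4 Rigid Steps and the Pointwise Bound

### 4.1 Occupation of one site by the conditioned walk

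**Lemma 4.1.** *For all $\vec x\in\mathbb W_2$, $u\in\mathbb Z$ and $n\ge0$,*
$$\mathbb P\big(u\in\vec X(n)\,\big|\,\vec X(0)=\vec x\big)\le\frac C{\sqrt{n+1}} .$$

*Proof.* Since $h(\vec x\pm\vec1)=h(\vec x)$, each of the two rigid steps $\pm\vec1$ has probability $2^{-d}$ in (2.2). With $\alpha=2^{1-d}$ we can therefore write
$$P=\alpha T+R.$$
Here $T$ shifts the whole configuration by $\pm\vec1$ with equal probability. The kernel $R$ collects the other steps; it is non-negative and its rows sum to $1-\alpha$. It is invariant under shifts by $\pm\vec1$, so it commutes with $T$. Hence
$$P^n=\sum_{b=0}^n\binom nb\alpha^bR^{n-b}T^b .$$

Let $\chi(\vec y)=\mathbf 1\{u\in\vec y\}$. The usual bound for a single simple random walk gives, for every $\vec y$,
$$T^b\chi(\vec y)=\sum_{j=1}^dp_b(u-y_j)\le\frac C{\sqrt{b+1}} .$$
Let $B$ be a Binomial$(n,\alpha)$ variable. Then
$$P^n\chi(\vec x)\le C\,\mathbb E\frac1{\sqrt{B+1}}\le C\Big(\mathbb E\frac1{B+1}\Big)^{1/2}=C\Big(\frac{1-(1-\alpha)^{n+1}}{\alpha(n+1)}\Big)^{1/2},$$
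which proves the lemma. ∎

### 4.2 Cutting the bridge – proof of Proposition 2.9

*Proof.* Take $N\ge N_0$ as in (3.4), and let $(n_i,u_i)$ be the site whose cell contains $(t_i,z_i)$. Put $n_0=0$, $n_{k+1}=n^\star$ and $m_i=n_i-n_{i-1}\ge0$. Choose $r\in\{1,\dots,k+1\}$ for which $m_r$ is largest, so that $m_r\ge n^\star/(k+1)$.

Fix a path from $\vec\delta(0)$ to some $\vec x$ on the time interval $[0,n_{r-1}]$. Fix also a path from some $\vec y$ to $\vec\delta(x^\star)$ on $[n_r,n^\star]$. Counting the ways to join them, we see that $\vec X^\star$ follows both with probability
$$\frac{2^{dm_r}q_{m_r}(\vec x,\vec y)}{2^{dn^\star}q_{n^\star}(\vec\delta(0),\vec\delta(x^\star))}=\Big(2^{-dn_{r-1}}\frac{h(\vec x)}{h(\vec\delta(0))}\Big)\Big(2^{-d(n^\star-n_r)}\frac{h(\vec y)}{h(\vec\delta(x^\star))}\Big)\frac{g_{m_r}(\vec x,\vec y)}{g^\star}.$$
The first factor is the probability that a conditioned walk $\vec X$ started at $\vec\delta(0)$ follows the first path. The second is the probability that a conditioned walk $\vec X'$ started at $\vec\delta(x^\star)$ follows the second path backwards. By Lemma 3.1(i) and (3.4), the third factor is at most
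$$C(n^\star/m_r)^{d^2/2}\le C(k+1)^{d^2/2}.$$

No $n_i$ lies strictly between $n_{r-1}$ and $n_r$. Summing over the pairs of paths that visit the required sites therefore gives
$$\mathbb P\big(u_i\in\vec X^\star(n_i),\ 1\le i\le k\big)\le C(k+1)^{d^2/2}\;\mathbb P\big(u_i\in\vec X(n_i),\ 1\le i<r\big)\;\mathbb P\big(u_i\in\vec X'(n^\star-n_i),\ r\le i\le k\big).$$

Apply the Markov property and Lemma 4.1 once for each of the $k$ sites. The walk $\vec X$ accounts for the time increments $m_1,\dots,m_{r-1}$, and $\vec X'$ accounts for $m_{k+1},\dots,m_{r+1}$. Increments equal to zero are allowed in Lemma 4.1. Absorbing the polynomial factor in $k$ into $C^k$, we get
$$\psi_k^{(N)}(\vec t,\vec z)\le C^kN^{k/2}\prod_{i\ne r}(m_i+1)^{-1/2}.$$

Since $n_i=\lfloor Nt_i\rfloor$ for $0\le i\le k+1$, we have $m_i+1\ge N(t_i-t_{i-1})$. The product has $k$ factors, so
$$\psi_k^{(N)}(\vec t,\vec z)\le C^k\prod_{i\ne r}(t_i-t_{i-1})^{-1/2}\le C^k\sqrt{t^\star}\,w_k(\vec t).$$
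Enlarging $C$ completes the proof. ∎
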